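\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{defns}[theorem]{Definitions}
\newtheorem{notn}[theorem]{Notation}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\chr}{char}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumii}{\textup{(\alph{enumii})}}

\begin{document}
\title[Simplicity of ambiskew polynomial rings]{A short proof of the simplicity criteria for ambiskew polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criteria of Jordan and Wells, in characteristics $0$ and $p$, for an ambiskew polynomial ring to be simple. The argument takes place inside the ring, with no localization and no appeal to an earlier simplicity theorem. In characteristic $p$, the analysis of binomial coefficients is replaced by Ore's observation that every polynomial divides an additive one. An example shows that the exponent in the characteristic $p$ criterion cannot be bounded.
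\end{abstract}

\maketitle

\section{Introduction}
Over a field $\F$ of characteristic $0$, the simplicity of the Weyl algebra, in which $xy-yx=1$, takes only a few lines to prove: commutators reduce any non-zero element of an ideal to a non-zero scalar. Our purpose is to give an argument of the same direct kind for ambiskew polynomial rings, in every characteristic.

An ambiskew polynomial ring $R=R(A,\alpha,v,\rho)$ is obtained from an $\F$-algebra $A$ by adjoining $x$ and $y$ with
\begin{equation}\label{rels}
ya=\alpha(a)y,\quad xa=\beta(a)x\quad(a\in A),\qquad xy=\rho yx+v.
\end{equation}
Here $\alpha$ and $\beta$ are commuting automorphisms, $\rho$ is a non-zero scalar and $v$ is a normal element of $A$ inducing $\gamma=\alpha\beta$. Details are in Section~\ref{prelims}. Early instances are the algebras similar to $U(sl_2)$ of \cite{smith} and the rings of \cite{itskew}, and the name comes from \cite{ambi}. When $v=u-\rho\alpha(u)$ for a suitable $u\in A$, the Casimir element $xy-u$ is normal in $R$ and rules out simplicity. When there is no such $u$, the ring is called singular.

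Jordan and Wells \cite[Theorem 3.10]{JW} proved that, in characteristic $0$, the simplicity of $R$ is equivalent to the following three conditions:
\begin{enumerate}
\item $0$ and $A$ are the only $\alpha$-invariant ideals of $A$;
\item $R$ is singular;
\item $v+\rho\alpha(v)+\dots+\rho^{m-1}\alpha^{m-1}(v)$ is invertible for each $m\geq1$.
\end{enumerate}
In characteristic $p$, singularity must be strengthened to a condition involving all the powers of $p$ \cite[Theorem 3.15]{JW}. Their proof inverts $y$, compares the ideals of $R$ with those of the localization, and applies the simplicity criterion for skew Laurent polynomial rings, for which the powers of $\alpha$ must be shown to be outer on an extension of $A$. In characteristic $p$ it continues with a long analysis, by a minimal counterexample and repeated use of Lucas' congruence, of the coefficients of a polynomial of least degree in an invariant ideal. Bavula \cite[Theorems 1.3--1.5]{bavula} extended the criteria to the larger class of diskew polynomial rings. He starts from a simplicity criterion for generalized Weyl algebras and treats characteristic $p$ by his method of ``meeting the $p$-neighbour''.

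We prove both theorems of Jordan and Wells, with no additional hypothesis, as Theorems~\ref{thm0} and \ref{thmp}. There are two simplifications. First, twisted commutators with the single element $v^{-1}xy$ reduce a non-zero element of an ideal to a homogeneous one. This dispenses with the localization, the auxiliary simplicity criterion and the discussion of inner automorphisms. Secondly, in characteristic $p$ there is no need to find the shape of a polynomial of least degree in an invariant ideal. The additive polynomials and the constants span an invariant bimodule, the ideal meets this bimodule for reasons of finiteness, and it is enough to minimize degree in the intersection. This dispenses with the whole of the combinatorial analysis. Apart from the construction of skew polynomial rings, the only result that we quote is Hilbert's Basis Theorem.

Several ingredients are not new. Lemmas~\ref{powers} and \ref{least} are adapted from \cite[Lemmas 3.2 and 3.8]{JW}, and the comparison of coefficients in Theorem~\ref{thm0} is that of \cite[Lemma 3.9]{JW}. The elements that we call Casimir polynomials occur in the proofs in \cite{JW}. They are shown to be normal in \cite{bavula}, and Corollary~\ref{anychar} is the ambiskew case of \cite[Theorem 1.3]{bavula}. Shortening an element of a graded ring by commutators is a standard device; see, for instance, the proof of \cite[Theorem A]{HO}. That a polynomial in characteristic $p$ divides an additive polynomial goes back to Ore \cite{ore}, and Jacobson \cite{jacobson} used this fact to find central elements in enveloping algebras.

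Section~\ref{prelims} sets up the notation, Section~\ref{simpleR} contains the proofs and Section~\ref{examples} illustrates the criterion in characteristic $p$. We do not revisit the separate results in \cite{JW} on the rings obtained by inverting or factoring out a Casimir element. Results in \cite{bavula,HO,JW} are numbered as in the arXiv versions.

\section{Preliminaries}\label{prelims}
Throughout, $\F$ is a field and $A$ is a non-zero $\F$-algebra with identity. We do not assume that $A$ is commutative, Noetherian or a domain.

\begin{defns}
Let $\sigma$ be an automorphism of $A$. An element $c\in A$ is $\sigma$-{\it normal} if $\sigma(c)=c$ and $ca=\sigma(a)c$ for every $a\in A$. In that case $cA=Ac$. A $\sigma$-{\it ideal} is an ideal $K$ with $\sigma(K)\subseteq K$, and $A$ is $\sigma$-{\it simple} if it has no $\sigma$-ideals other than $0$ and $A$.
\end{defns}

\begin{defns}
Fix commuting $\F$-automorphisms $\alpha$ and $\gamma$ of $A$, a $\gamma$-normal element $v\in A$ and $\rho\in\F\backslash\{0\}$, and put $\beta=\gamma\alpha^{-1}$. The {\it ambiskew polynomial ring} with these data is
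\[R=R(A,\alpha,v,\rho)=A[y;\alpha][x;\beta,\delta],\]
where $\beta(y)=\rho y$, $\delta(A)=0$ and $\delta(y)=v$. In other words, the relations \eqref{rels} hold and the monomials $y^ix^j$, $i,j\geq0$, form a basis of $R$ as a left $A$-module. From this basis we see that left multiplication by $y$ is injective and that
\begin{equation}\label{split}
R=A\oplus(yR+Rx).
\end{equation}
A {\it splitting element} is a $\gamma$-normal $u\in A$ with $v=u-\rho\alpha(u)$. If there is none then $R$, or the $4$-tuple $(A,\alpha,v,\rho)$, is {\it singular}.
\end{defns}

For $m\geq1$, put $v^{(m)}=\sum_{l=0}^{m-1}\rho^l\alpha^l(v)$. The $\gamma$-normal elements form an $\F$-subspace of $A$ stable under $\alpha^{\pm1}$, so each $\alpha^i(v^{(m)})$ is $\gamma$-normal. Repeated right multiplication of $xy=\rho yx+v$ by $y$ gives
\begin{equation}\label{comm}
xy^m=\rho^my^mx+v^{(m)}y^{m-1}.
\end{equation}

\begin{notn}
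The ring $R$ is $\Z$-graded, with $R_k=\bigoplus_{i-j=k}Ay^ix^j$. Write $D=R_0$ and $w=xy$. Then $wa=\gamma(a)w$ for $a\in A$, and in particular $wv=vw$. By \eqref{comm},
\[wy^jx^j=\rho^{j+1}y^{j+1}x^{j+1}+v^{(j+1)}y^jx^j.\]
Hence $w^j$ is a non-zero scalar multiple of $y^jx^j$ modulo $\sum_{l<j}Ay^lx^l$, and $D$ is the skew polynomial ring $A[w;\gamma]$. The words {\it degree} and {\it monic} will always refer to the variable $w$.

As $(w-v)a=\gamma(a)(w-v)$ for $a\in A$ and $\alpha\gamma=\gamma\alpha$, we can extend $\alpha$ to an endomorphism of $D$ by setting $\alpha(w)=\rho^{-1}(w-v)=yx$. It sends $aw^j$ to $\rho^{-j}\alpha(a)w^j$ plus terms of lower degree, so it is an automorphism. By induction,
\begin{equation}\label{amw}
\alpha^m(w)=\rho^{-m}(w-v^{(m)})\qquad(m\geq1).
\end{equation}
Since $yw=\alpha(w)y$, we have $yf=\alpha(f)y$ for all $f\in D$. Thus, for $k\geq0$, $R_k=y^kD=Dy^k$, and $fy^k=y^k\alpha^{-k}(f)$ is non-zero whenever $0\neq f\in D$.
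\end{notn}

\begin{defn}
A {\it Casimir polynomial} is a monic element $h\in D$, of degree $d\geq0$ say, such that
\begin{align}
ha&=\gamma^d(a)h\quad\text{for all }a\in A,\label{C1}\\
h&=\rho^d\alpha(h).\label{C2}
\end{align}
The only one of degree $0$ is $1$.
\end{defn}

\begin{lemma}\label{basic}
Suppose that $v$ is a unit.
\begin{enumerate}
\item The element $t:=v^{-1}w$ is central in $D$.
\item A monic element $h=\sum_{j=0}^da_jw^j$ of degree $d$ satisfies \eqref{C1} if and only if each $a_j$ is $\gamma^{d-j}$-normal and fixed by $\gamma$.
\item If $h$ is a Casimir polynomial then $hR=Rh$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) As $\gamma(a)=vav^{-1}$, the element $t$ commutes with $A$, and hence with $w=vt$.

(ii) Comparing coefficients, \eqref{C1} says that $a_ja=\gamma^{d-j}(a)a_j$ for all $a$ and $j$. On taking $a=v$, this implies that $\gamma(a_j)=va_jv^{-1}=a_j$.

(iii) By \eqref{C1} and \eqref{C2}, $hA=Ah$ and $hy=\rho^dyh$. Also $h$ commutes with $v$ and $t$, and hence with $yx=\rho^{-1}v(t-1)$. So $yxh=hyx=\rho^dyhx$, and cancelling $y$ gives $xh=\rho^dhx$.
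\end{proof}

\section{Simplicity criteria for $R$}\label{simpleR}
We begin with two lemmas which account for the conditions on the elements $v^{(m)}$ and on the $\alpha$-ideals of $A$. The characteristic plays no part until Theorem~\ref{thm0}.

\begin{lemma}\label{powers}
The elements $v^{(m)}$, $m\geq1$, are all units if and only if $Ry^mR=R$ for all $m\geq1$.
\end{lemma}
\begin{proof}
If $v^{(m)}$ is a unit then $y^{m-1}\in Ry^mR$ by \eqref{comm}, so one implication follows by induction.

Conversely, suppose that $Ry^mR=R$. Let $c=\alpha^{1-m}(v^{(m)})$, so that $cA=Ac$, and let $L=y^mR+Rc+Rx$. By \eqref{comm} and \eqref{split},
\[xy^mR\subseteq y^mR+y^{m-1}c(A+yR+Rx)\subseteq L.\]
As $y^mR$ is closed under left multiplication by $A$ and $y$, it follows that $L$ is a left ideal. Hence $1\in Ry^mR\subseteq L\subseteq Ac+yR+Rx$. By \eqref{split}, $1\in Ac=cA$, so $c$ and $v^{(m)}$ are units.
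\end{proof}

In characteristic $p$ it will be important that $J$, in the next lemma, need not be an ideal.

\begin{lemma}\label{least}
Suppose that $A$ is $\alpha$-simple. Let $J$ be a non-zero $A$-subbimodule of $D$ such that $\alpha(J)\subseteq J$. Then $J$ contains a Casimir polynomial.
\end{lemma}
\begin{proof}
Let $d$ be the least degree of a non-zero element of $J$. Together with $0$, the leading coefficients of the elements of $J$ of degree $d$ form a non-zero $\alpha$-ideal of $A$. So $J$ has a monic element $h$ of degree $d$. The elements $ha-\gamma^d(a)h$ and $h-\rho^d\alpha(h)$ belong to $J$ and have no terms of degree $d$ or more, so they are zero.
\end{proof}

\begin{prop}\label{contains}
Suppose that $A$ is $\alpha$-simple and that every $v^{(m)}$ is a unit. Then every non-zero ideal $I$ of $R$ contains a Casimir polynomial.
\end{prop}
\begin{proof}
Left multiplication by a high power of $y$ shows that $I$ has non-zero elements of the form $g=\sum_{i=0}^lf_iy^i$, with $f_i\in D$ and $f_l\neq0$. Choose one with $l$ minimal. Since each $\alpha^i(t)$ is central in $D$,
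\[gt-\alpha^l(t)g=\sum_{i<l}\alpha^i\bigl(t-\alpha^{l-i}(t)\bigr)f_iy^i,\]
and this element of $I$ is zero by minimality. For $m\geq1$, the constant term of $t-\alpha^m(t)$ is, by \eqref{amw}, the unit $\rho^{-m}\alpha^m(v)^{-1}v^{(m)}$. Considering terms of lowest degree, we see that $t-\alpha^m(t)$ is not a zero-divisor in $D$, and so neither is its image under $\alpha^i$. Hence $f_i=0$ for $i<l$, and $f_ly^l\in I$.

It follows that
\[J:=\{f\in D: fy^k\in I\text{ for all large }k\}\]
is non-zero. It is an $A$-subbimodule because $Ay^k=y^kA$, and $\alpha(J)\subseteq J$ because $\alpha(f)y^{k+1}=yfy^k$. By Lemma~\ref{least}, $hy^k\in I$ for some Casimir polynomial $h$ and some $k$. By Lemmas~\ref{powers} and \ref{basic}(iii), $h\in hRy^kR=Rhy^kR\subseteq I$.
\end{proof}

\begin{cor}\label{anychar}
The ring $R$ is simple if and only if $A$ is $\alpha$-simple, every $v^{(m)}$ is a unit and there is no Casimir polynomial of positive degree.
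\end{cor}
\begin{proof}
The conditions are sufficient by Proposition~\ref{contains}.

Suppose that $R$ is simple. By Lemma~\ref{powers}, every $v^{(m)}$, including $v$, is a unit. If $h$ is a Casimir polynomial then $Rh=R$ by Lemma~\ref{basic}(iii). The grading then gives $1\in Dh$ and, being monic, $h$ has degree $0$. Finally, let $K_0$ be a non-zero $\alpha$-ideal of $A$ and let $K$ be the union of the ascending chain of ideals $\alpha^{-i}(K_0)$, $i\geq0$. Then $K$ is stable under $\alpha^{\pm1}$ and under the inner automorphism $\gamma$, and hence under $\beta$. So $KR=\bigoplus Ky^ix^j$ is a non-zero ideal of $R$. Therefore $1\in K$, whence $1\in K_0$.
\end{proof}

It remains to express the absence of Casimir polynomials of positive degree in terms of $A$. In characteristic $0$, one coefficient suffices.

\begin{theorem}[Jordan and Wells]\label{thm0}
Let $\chr\F=0$. For $R$ to be simple it is necessary and sufficient that
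\begin{enumerate}
\item $A$ is $\alpha$-simple;
\item $R$ is singular;
\item $v^{(m)}$ is a unit of $A$ for every $m\geq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary~\ref{anychar}, we may assume (i) and (iii), and must show that there is a splitting element if and only if there is a Casimir polynomial of positive degree. If $u$ is a splitting element then $w-u$ is a Casimir polynomial, because $u$ is $\gamma$-normal and $\rho\alpha(w-u)=w-v-\rho\alpha(u)=w-u$.

Conversely, let $h=w^d+bw^{d-1}+\dots$ be a Casimir polynomial with $d\geq1$. By Lemma~\ref{basic}(ii), $b$ is $\gamma$-normal. The coefficients of $w^{d-1}$ in \eqref{C2} give $b=\rho\alpha(b)-dv$, so $-b/d$ is a splitting element.
\end{proof}

In characteristic $p$ we may be unable to divide by $d$. Instead we pass to a multiple of $h$.

\begin{lemma}\label{additive}
Suppose that $\chr\F=p>0$, that $A$ is $\alpha$-simple and that $v$ is a unit. If there is a Casimir polynomial of positive degree then there is one in
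\[V:=A+Aw+Aw^p+Aw^{p^2}+\cdots.\]
\end{lemma}
\begin{proof}
Let $h$ be a Casimir polynomial of positive degree. By Lemma~\ref{basic}(ii), its coefficients commute with one another and with $w$. The $\F$-algebra $C$ that they generate is Noetherian, by Hilbert's Basis Theorem, and $C[w]/C[w]h$ is a finitely generated $C$-module because $h$ is monic. So, in this module, some $w^{p^n}$ is a $C$-linear combination of the $w^{p^i}$ with $i<n$. Thus $V\cap Dh\neq0$.

Both $V$ and $Dh$ are $A$-subbimodules of $D$ stable under $\alpha$. For $Dh$ this follows from \eqref{C1} and \eqref{C2}, and for $V$ from the identity
\begin{equation}\label{frob}
\alpha(w^{p^i})=\rho^{-p^i}(w^{p^i}-v^{p^i}),
\end{equation}
which holds as $wv=vw$. By Lemma~\ref{least}, $V\cap Dh$ contains a Casimir polynomial. Its degree is positive because $1\notin Dh$.
\end{proof}

\begin{theorem}[Jordan and Wells]\label{thmp}
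Let $\chr\F=p>0$. For $R$ to be simple it is necessary and sufficient that
\begin{enumerate}
\item $A$ is $\alpha$-simple;
\item for no $n\geq0$ are there elements $u,b_0,\dots,b_{n-1}\in A$, all fixed by $\gamma$, such that
\begin{enumerate}
\item each $b_i$ is $\gamma^{p^n-p^i}$-normal and $\alpha(b_i)=\rho^{p^i-p^n}b_i$, and
\item $u$ is $\gamma^{p^n}$-normal and $\rho^{p^n}\alpha(u)-u=v^{p^n}+\sum_{i=0}^{n-1}b_iv^{p^i}$;
\end{enumerate}
\item $v^{(m)}$ is a unit of $A$ for every $m\geq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Again we may assume (i) and (iii). By Corollary~\ref{anychar} and Lemma~\ref{additive}, $R$ is simple if and only if there is no Casimir polynomial of the form
\[h=w^{p^n}+\sum_{i=0}^{n-1}b_iw^{p^i}+u\qquad(n\geq0,\ u,b_i\in A).\]
By Lemma~\ref{basic}(ii), such an element satisfies \eqref{C1} precisely when $u$ and the $b_i$ are fixed by $\gamma$ and have the normality properties in (a) and (b). By \eqref{frob},
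\[\rho^{p^n}\alpha(h)=w^{p^n}-v^{p^n}+\sum_{i=0}^{n-1}\rho^{p^n-p^i}\alpha(b_i)(w^{p^i}-v^{p^i})+\rho^{p^n}\alpha(u),\]
so $h$ satisfies \eqref{C2} precisely when the equations in (a) and (b) hold.
\end{proof}

\section{Examples}\label{examples}
With $u$ replaced by $-u$, the case $n=0$ of Theorem~\ref{thmp}(ii) is singularity. The following variation on the characteristic $p$ example in \cite[Section 6]{JW} shows that, even in the presence of (i) and (iii), any $n$ can be the first at which (ii) fails.

\begin{example}[{\bf Fields of rational functions in characteristic $p$}]
Let $\chr\F=p>0$, let $Q$ be the field of rational functions over $\F$ in indeterminates $s_i$, $i\in\Z$, and let $\alpha$ be the $\F$-automorphism with $\alpha(s_i)=s_{i+1}$. Its fixed field is $\F$. Let $E$ be the subfield generated over $\F$ by the differences $s_{i+1}-s_i$, so that $Q=E(s_0)$ and $s_0$ is transcendental over $E$. Take $\rho=1$, $\gamma=\id$ and $v=s_1-s_0$, and let $A$ be a field with $E\subseteq A\subseteq Q$ and $\alpha(A)=A$. Conditions (i) and (iii) of Theorem~\ref{thmp} hold, since $A$ is a field and $v^{(m)}=s_m-s_0\neq0$.

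In $Q[w]$ the element $w+s_0$ is fixed by $\alpha$, so the fixed ring is $\F[w+s_0]$. Thus a Casimir polynomial over $A$ has the form $f(w+s_0)$, where $f$ is a monic polynomial over $\F$, and its constant term $f(s_0)$ lies in $A$. If $A=E$ this forces $f=1$, and $R$ is simple.

Now let $n\geq0$ and $A=E(s_0^{p^n})$. Then $\alpha(A)=A$, because $s_{\pm1}^{p^n}-s_0^{p^n}\in E$. If $f\neq1$ and $f(s_0)\in A$ then $\deg f=[Q:E(f(s_0))]$ is divisible by $[Q:A]=p^n$. On the other hand, $w^{p^n}+s_0^{p^n}$ is a Casimir polynomial. So (ii) fails for this $n$ and for no smaller one.
\end{example}

\begin{thebibliography}{9}

\bibitem{bavula} V.~V. Bavula, \emph{Generalized Weyl algebras and diskew polynomial rings}, arXiv:1612.08941.

\bibitem{HO} J.~T. Hartwig and J. \"Oinert, \emph{Simplicity and maximal commutative subalgebras of twisted generalized Weyl algebras}, J. Algebra \textbf{373} (2013), 312--339; arXiv:1009.4892.

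\bibitem{jacobson} N. Jacobson, \emph{A note on Lie algebras of characteristic $p$}, Amer. J. Math. \textbf{74} (1952), 357--359.

\bibitem{itskew} D.~A. Jordan, \emph{Iterated skew polynomial rings and quantum groups}, J. Algebra \textbf{156} (1993), 194--218.

\bibitem{ambi} D.~A. Jordan, \emph{Down-up algebras and ambiskew polynomial rings}, J. Algebra \textbf{228} (2000), 311--346.

\bibitem{JW} D.~A. Jordan and I.~E. Wells, \emph{Simple ambiskew polynomial rings}, J. Algebra \textbf{382} (2013), 46--70; arXiv:1301.5560.

\bibitem{ore} O. Ore, \emph{On a special class of polynomials}, Trans. Amer. Math. Soc. \textbf{35} (1933), 559--584.

\bibitem{smith} S.~P. Smith, \emph{A class of algebras similar to the enveloping algebra of $sl(2)$}, Trans. Amer. Math. Soc. \textbf{322} (1990), 285--314.

\end{thebibliography}
\end{document}
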